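# Quadrupolar Order from Magnetic Exchange Alone in the Doublet–Singlet Model of Uranium Heavy-Fermion Materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous treatment of the Líbero–Cox model, in which a non-Kramers doublet is magnetically coupled to a singlet at energy $\Delta$. The ions occupy a hypercubic lattice of coordination $z=2d$, with magnetic exchange $J$ and quadrupolar exchange $K$. For $K=0$, mean-field theory predicts no order below a threshold in $J$. We prove the following for $d\ge3$. (i) If $\Theta=z(K+J^2/4\Delta)$ is a small enough fraction of $\Delta$, there is quadrupolar long-range order for $T\le\Theta/2000$, even at $K=0$. There is none above a constant multiple of $\Theta$. (ii) In-plane magnetic order is absent at all temperatures if $3zJ<\Delta$, is present at low temperature if $zJ\ge3(\Delta+2zK)$, and always implies quadrupolar order. (iii) In high dimension the $K=0$ model orders for every $J\ne0$. A recent theorem on the Heisenberg antiferromagnet extends the weak-coupling order to the square-lattice ground state. The main tool is an infrared bound for an operator that does not occur in the Hamiltonian.

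## I. INTRODUCTION

The very small ordered moments of UPt$_3$ and URu$_2$Si$_2$ have long suggested that higher multipoles take part in their transitions. Líbero and Cox [1] proposed a minimal model of this interplay, with a quadrupolar doublet and an excited singlet on each ion, and solved it in mean-field theory. They found a purely quadrupolar phase only when a quadrupolar coupling is put into the Hamiltonian. Without that coupling, the two orders appear together above a critical magnetic exchange, and nothing orders below it.

There are good reasons to doubt this last conclusion. Virtual crystal-field excitations generate interactions within a ground doublet [2]. The easy-axis spin-1 chain is predicted to have a phase with dominant quadrupolar correlations [3]. For closely related constrained bosons, perturbation theory gives a pair superfluid governed at leading order by a Heisenberg antiferromagnet [4], and Monte Carlo studies find that phase [5].

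These arguments are not proofs. The proofs of quadrupolar order for spin-1 lattices known to us [6] require an explicit biquadratic exchange. They use infrared bounds [7–9], which control an operator by the inverse of its own coupling constant and say nothing when that constant vanishes. The closest rigorous result on order generated at second order is the recent work of Mishra and Senthilkumar [10] on the Hubbard model. It reaches positive temperature for $d\ge4$ and leaves $d=3$ open.

In this paper we prove that magnetic exchange alone produces a purely quadrupolar phase at positive temperature in three and more dimensions. We also determine its temperature scale up to constants. The usual infrared bound comes from shifting a field that lives on the bonds. We squeeze that field instead, which gives a bound containing the generated coupling with its exact coefficient.

Section II defines the model and states the results. Section III derives the infrared bound. Sections IV and V treat the magnetic and quadrupolar instabilities, and Section VI concludes.

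## II. MODEL

### A. Single-Site Operators

Let $|0\rangle$ be the singlet and $|\pm\rangle=(|1\rangle\pm i|2\rangle)/\sqrt2$ the doublet. Write $n_a=|a\rangle\langle a|$ and, for $a=1,2$, $b^a=|0\rangle\langle a|$. The in-plane moments and the quadrupoles are

$$M^a=b^a+b^{a\dagger},\qquad Q^1=n_1-n_2,\qquad Q^2=|1\rangle\langle2|+|2\rangle\langle1| .$$

Superscripts on these operators label components. We also use $\sigma_1=1$, $\sigma_2=-1$, and

$$M^+=M^1+iM^2=\sqrt2\,(|+\rangle\langle0|+|0\rangle\langle-|),\qquad Q^+=Q^1+iQ^2=2|+\rangle\langle-| .$$

We call $\{0,1,2\}$ the real basis and $\{0,\pm\}$ the charge basis.

### B. Intersite Hamiltonian and Results

On a $d$-dimensional torus of even side $L\ge4$, with $N=L^d$ sites, let

$$H=\Delta\sum_xn_{0,x}-J\sum_{\langle xy\rangle,a}M^a_xM^a_y-K\sum_{\langle xy\rangle,a}Q^a_xQ^a_y\equiv H_0+V+H_K, \tag{1}$$

with $\Delta,J>0$ and $K\ge0$. Conjugation by $1-2n_0$ on one sublattice reverses $J$ and fixes $Q^a$, so antiferromagnetic exchange is included. At $K=0$, Eq. (1) is the spin-1 XY model with easy-axis anisotropy.

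The mean-field theory of Eq. (1) is that of Ref. [1], with $|J_m|=zJ/\Delta$ and $3J_q=zK/\Delta$. Define

$$j=\frac{J^2}{4\Delta},\qquad \Theta=z(K+j),\qquad \epsilon=\frac\Theta\Delta=3J_q+\frac{J_m^2}{4z}.$$

In the Gibbs state at $T=1/\beta$, the order parameters are

$$m_L^2=\frac1N\sum_x\langle M^1_0M^1_x\rangle,\qquad q_L^2=\frac1N\sum_x\langle Q^1_0Q^1_x\rangle .$$

Long-range order means a positive lower limit as $L\to\infty$.

**Theorem.** *There is an absolute constant $\epsilon_0>0$ such that the following hold for all $d\ge3$ and $T>0$.*

*(a) If $zJ+2z\max(J-K,0)<\Delta$, then $m_L\to0$.*

*(b) If $zJ\ge3(\Delta+2zK)$ and $T\le zJ/100$, there is magnetic long-range order.*

*(c) Along any sequence $L\to\infty$ on which $q_L\to0$, also $m_L\to0$.*

*(d) If $\epsilon\le\epsilon_0$ and $T\le\Theta/2000$, there is quadrupolar long-range order. If also $m_L\to0$, then $\liminf q_L^2\ge6\times10^{-6}$.*

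*(e) If $T\ge C_d\Theta$, with $C_d$ depending only on $d$, magnetic and quadrupolar correlations decay exponentially.*

Part (d) is the main result. The square lattice is treated in Sec. V F.

### C. Positivity and Equations of Motion

Write $X(t)=e^{tH}Xe^{-tH}$ and $(X;Y)=\int_0^\beta\langle X(t)Y\rangle dt$. Products under multiple time integrals are time ordered. For $y$ a neighbor of $0$, put

$$p=\langle n_0\rangle,\quad c_M=\langle M^1_0M^1_y\rangle,\quad c_Q=\langle Q^1_0Q^1_y\rangle,\quad \chi(x)=(M^1_x;M^1_0).$$

In both bases $e^{-tH}$ has nonnegative entries. The modulus of a time-ordered correlation is therefore bounded by replacing each operator with one that dominates it entry by entry.

$H$ is invariant under $O(2)$ acting on $|1\rangle,|2\rangle$, with $M^+$ and $Q^+$ carrying charges 1 and 2. Hence, for any choice of sites and times,

$$0\le\langle Q^2M^2M^1\rangle=\langle Q^1M^1M^1\rangle\le\langle M^1M^1\rangle. \tag{2}$$

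The inequalities follow from positivity in the real basis.

We use three standard facts. The first is the Falk–Bruch inequality [8,11],

$$\tfrac12\langle XX^\dagger+X^\dagger X\rangle\le T(X^\dagger;X)+\tfrac12\sqrt{(X^\dagger;X)\,\langle[X^\dagger,[H,X]]\rangle}. \tag{3}$$

The second is that $\langle X(t)X^\dagger\rangle$ is a positive sum of exponentials, and so is log-convex. The third is Hölder's inequality for traces. It bounds a time-ordered correlation by the product of the operator norms. After splitting off the factor $Xe^{-\beta H/2}$, it also gives

$$|\langle Y_n(t_n)\cdots Y_1(t_1)X(s)\rangle|\le\langle X^\dagger X\rangle^{1/2}\prod_i\|Y_i\|,\qquad 0\le s\le t_1\le\dots\le t_n\le\beta/2 . \tag{4}$$

Let $h^a_x=J\sum_{y\sim x}M^a_y$ be the exchange field. Direct commutation gives $[H,b^1_x]=\Delta b^1_x+R_x$, where

$$R_x=-h^1_x(n_1-n_0)_x-h_x^2\,|2\rangle\langle1|_x+K\sum_{y\sim x}(b^1_xQ^1_y+b^2_xQ^2_y). \tag{5}$$

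The equation for $b^2$ follows by symmetry. Likewise,

$$\mathcal D\equiv\langle[M^1_0,[H,M^1_0]]\rangle=\Delta(1-3p)+zJc_M+2zKc_Q . \tag{6}$$

Finally, let $\gamma_k=d^{-1}\sum_i\cos k_i$, and let $w(x)=\int e^{ikx}/(1-\gamma_k)$, with the normalized Brillouin-zone measure. By Jensen's inequality, $\int(1-\gamma_k)^{-s}$ is nonincreasing in $d$ for $s>0$. Watson's value for $d=3$ [12] then gives $W\equiv w(0)<1.5164$ for all $d\ge3$.

## III. INFRARED BOUNDS

### A. Operators on the Bonds

Put $\Phi^{1,2}=\sqrt J\,M^{1,2}$ and $\Phi^{3,4}=\sqrt K\,Q^{1,2}$. The Dyson expansion about $H_0$ assigns to each bond $e$ a finite set $\omega_e$ of events $(t,\mu)\in[0,\beta]\times\{1,\dots,4\}$. The trace factorizes over sites:

$$Z=\int\prod_ed\omega_e\prod_x\zeta\Big(\bigcup_{e\ni x}\omega_e\Big),\qquad \zeta(\omega)={\rm tr}\big[e^{-(\beta-t_n)\Delta n_0}\Phi^{\mu_n}e^{-(t_n-t_{n-1})\Delta n_0}\cdots\Phi^{\mu_1}e^{-t_1\Delta n_0}\big].$$

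Here $d\omega$ sums over the number and types of events and integrates over their ordered times.

The real space $\mathcal F=L^2(d\omega)$ is a boson Fock space, with $a_\mu(t)\psi(\omega)=\psi(\omega\cup\{(t,\mu)\})$. Thus $Z$ is a contraction of identical real symmetric tensors in $\mathcal F^{\otimes z}$, one per site. Since $|\zeta(\omega)|\le3\,{\rm const}^{|\omega|}$, these tensors have finite particle-number moments of all orders. By repeated Cauchy–Schwarz, a contraction is bounded by the product of the norms of its tensors. Applying $a_\mu(t)$ to any leg of the tensor at $x$ inserts $\Phi^\mu_x(t)$ into the trace.

Let $Z(U)$ be the contraction with an orthogonal operator $U_{xy}=U_{yx}^{T}$ placed on each bond. Then

$$|Z(U)|\le Z. \tag{7}$$

To prove this we use the maximum argument of reflection positivity [8,13]. Consider the finitely many assignments built from the given operators, their transposes and the identity. Among those maximizing $|Z|$, choose $U$ with the fewest nonidentity bonds.

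If such a bond exists, cut the torus into mirror halves through it. Then $Z(U)=\langle\Psi_-,(\bigotimes_{\rm cut}U_e)\Psi_+\rangle$, where $\Psi_\pm$ are the contracted halves. Therefore

$$|Z(U)|^2\le\|\Psi_-\|^2\|\Psi_+\|^2=Z(U^-)Z(U^+),$$

where $U^\pm$ repeats one half by reflection and has identities on the cut. Both $U^\pm$ are maximizers, and one has fewer nonidentity bonds than $U$. This contradiction proves Eq. (7).

Now let $B$ be a real polynomial of degree at most two in the $a_\mu$, with square-integrable kernels. Let $O_x$ be the insertion that $B$ produces at $x$. For a real function $f$ on the sites, take

$$U_{xy}=\exp[s(f_y-f_x)\,\Pi(B-B^\dagger)\Pi],$$

acting on the leg of $y$, where $\Pi$ is a particle-number cutoff. By Eq. (7), $\partial_s^2Z(U)\le0$ at $s=0$. The finite moments allow us to remove $\Pi$ in this inequality.

A factor $B-B^\dagger$ inserts $O_y-O_x$, because $B^\dagger$ transposes to $B$ on the leg of $x$. Two factors on the same bond give

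$$(B-B^\dagger)^2=B^2-2B^\dagger B+B^{\dagger2}-[B,B^\dagger],$$

whose first three terms insert $(O_y-O_x)^2$. Hence

$$\Big\langle\Big[\sum_{\langle xy\rangle}(f_y-f_x)(O_y-O_x)\Big]^2\Big\rangle\le\Gamma\sum_{\langle xy\rangle}(f_y-f_x)^2,$$

where $\Gamma$ is the contraction with $[B,B^\dagger]$ on one bond, divided by $Z$. Taking $f_x=\cos kx$ and $f_x=\sin kx$ gives

$$\sum_xe^{ikx}\langle O_0O_x\rangle\le\frac{\Gamma}{z(1-\gamma_k)},\qquad k\ne0. \tag{8}$$

### B. Magnetic and Quadrupolar Bounds

The choice $B=\int_0^\beta a_1(t)dt$ has $\Gamma=\beta$ and reproduces the known bound [8]

$$\hat\chi(k)\le\frac1{zJ(1-\gamma_k)},\qquad k\neq0. \tag{9}$$

For the quadrupoles, fix $\tau\le\beta/2$ and put $\kappa(t,s)=\frac J2e^{-\Delta|t-s|}$ on $[0,\tau]^2$. We choose

$$B=\sqrt K\int_0^\tau a_3(t)dt+\tfrac12\iint\kappa(t,s)\sum_{a=1,2}\sigma_aa_a(t)a_a(s)\,dt\,ds .$$

The corresponding insertion is

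$$O_x=K\int_0^\tau Q^1_x(t)dt+\frac{J^2}2\iint_{0<s<t<\tau}e^{-\Delta(t-s)}\sum_a\sigma_aM^a_x(t)M^a_x(s)\,dt\,ds. \tag{10}$$

With $\kappa^2$ the operator square, the commutation relations give

$$[B,B^\dagger]=K\tau+{\rm Tr}\,\kappa^2+\sum_{a=1,2}\iint\kappa^2(t,s)\,a_a^\dagger(t)a_a(s)\,dt\,ds .$$

We have ${\rm Tr}\,\kappa^2\le j\tau$. The operator $a_a^\dagger(t)a_a(s)$ inserts $JM^a_x(t)M^a_y(s)$, so the last term contributes at most $2J\tau(J/\Delta)^2=8j\tau J/\Delta$. Setting $G(x)=\langle O_0O_x\rangle/(K+j)^2$, we obtain

$$\hat G(k)\le\frac{\tau\,(1+8J/\Delta)}{\Theta\,(1-\gamma_k)},\qquad k\ne0. \tag{11}$$

This holds at all couplings, including $K=0$, and in every dimension.

## IV. THE MAGNETIC INSTABILITY

### A. Absence of Order below a Threshold

We derive an inequality of Simon's type [14]. Integrate the equation of motion of $b^1_x-b^{1\dagger}_x$ against $M^1_0$ over $[0,\beta]$. The boundary term is $\langle[M^1_0,b^1_x-b_x^{1\dagger}]\rangle=(1-3p)\delta_{x0}$.

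Put $\eta_{xy}=(Q^1_xM^1_y;M^1_0)$, so that $0\le\eta_{xy}\le\chi(y)$ by Eq. (2). Using Eqs. (2), (5) and $2(n_1-n_0)=1-3n_0+Q^1$, we find

$$\Delta\chi(x)=(1-3p)\delta_{x0}+\sum_{y\sim x}\Big[J\big((1-3n_{0,x})M^1_y;M^1_0\big)+2J\eta_{xy}-2K\eta_{yx}\Big].$$

The $n_0$ term is nonpositive. Summing over $x$ gives

$$\big[\Delta-zJ-2z\max(J-K,0)\big]\,\hat\chi(0)\le1. \tag{12}$$

When the bracket is positive, Eq. (3) gives $m_L^2=O(1/N)$, which proves (a). With $\mathcal P$ the average over neighbors, we also have at all couplings

$$\chi\le\delta_0/\Delta+\lambda\mathcal P\chi,\qquad\lambda=3zJ/\Delta. \tag{13}$$

### B. Order at Strong Exchange

Here we follow Kennedy, Lieb and Shastry [9]. The energy per site is $\Delta p-zJc_M-zKc_Q$, and it exceeds that of any trial state by at most $T\ln3$. Take the product of the states $(|0\rangle+|1\rangle)/\sqrt2$. Under the hypotheses of (b),

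$$c_M\ge\frac12-\frac{\Delta+2zK}{2zJ}-\frac{T\ln3}{zJ}\ge0.322 .$$

Write $c_M$ as a sum over momenta and apply Eqs. (3) and (9) for $k\ne0$. The double commutators are nonnegative, with mean $\mathcal D\le zJ(c_M+\frac13)$. Also $\int\gamma_k^2/(1-\gamma_k)=W-1$. Cauchy–Schwarz then gives

$$m_L^2\ge c_M-\tfrac12\sqrt{(W-1)(c_M+\tfrac13)}-\frac W{100}-o(1).$$

The right side increases with $c_M$ and exceeds $0.01$ at $c_M=0.322$. This proves (b).

### C. Magnetic Order Implies Quadrupolar Order

We work in the charge basis. Constants in this subsection may depend on everything except $L$.

Call $Y=|\alpha\rangle\langle\alpha'|$ a *hop* if $\alpha\ne\alpha'$ are configurations of one bond connected by $V$. Let $\Pi,\Pi'$ project on them. For a uniformly bounded $X$ with nonnegative entries, put $f(t)=\langle\Pi'(\beta-t)X\Pi\rangle$. Then $f(0)=0$, $f\le\langle X\rangle$, and $|f''|\le C$. Moreover $f'(0)=-\langle X\Pi H\Pi'\rangle\ge J\langle XY\rangle$. Thus

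$$Jt\,\langle XY\rangle\le\langle X\rangle+Ct^2,\qquad0\le t\le\beta.$$

So $\langle X\rangle\to0$ implies $\langle XY\rangle\to0$ and, by transposition, $\langle YX\rangle\to0$.

Suppose $q_L\to0$, and let $\mathcal M=N^{-1}\sum_xM^+_x$. Translation invariance and Cauchy–Schwarz give $\langle Q^+_0\mathcal M^{\dagger2}\rangle\to0$. Since $\mathcal M^\dagger$ commutes with local operators up to $O(1/N)$, this remains true with any fixed strings of hops on the two sides of $Q_0^+$.

On a finite path, any two configurations of equal charge are joined by hops, since all the charge can be pushed to one end. A transition that raises the charge of a path from $0$ to $x$ by two can therefore be made by hops, then $Q^+_0$, then hops. So $M^+_0M^+_x$ is dominated entrywise by a finite sum of such strings. It follows that $\langle\mathcal M_\Lambda^2\mathcal M^{\dagger2}\rangle\to0$, where $\mathcal M_\Lambda$ is the average of $M^+_x$ over any fixed box $\Lambda$.

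By Eqs. (3) and (9), the magnetic structure factor at $k\neq0$ is at most $C/(1-\gamma_k)$, which is integrable. Hence $\langle(\mathcal M_\Lambda-\mathcal M)(\mathcal M_\Lambda-\mathcal M)^\dagger\rangle\to0$ when $L\to\infty$ and then $\Lambda$ grows. We conclude that $\langle\mathcal M^2\mathcal M^{\dagger2}\rangle\to0$. This quantity is at least $\langle\mathcal M\mathcal M^\dagger\rangle^2-O(1/N)=4m_L^4-O(1/N)$, which proves (c).

## V. THE QUADRUPOLAR INSTABILITY

By (c), to prove (d) it suffices to bound $q_L^2$ from below along any sequence on which $m_L\to0$. In Secs. V A–D we take $L$ large in such a sequence, $\epsilon$ small, and $T\le\Theta/2000$. There, $C$ and $O(\cdot)$ involve only absolute constants, independent of $d$. We often use $zJ^2\le4\epsilon\Delta^2$ and $zK\le\epsilon\Delta$.

### A. Fluctuations of the Exchange Field

For $k\ne0$ we have $\hat\chi(k)\le6/[\Delta(1-\gamma_k)]$. This follows from Eq. (9) if $\lambda\ge\frac12$, and from $\hat\chi(k)\le\hat\chi(0)\le2/\Delta$ otherwise. The zero mode satisfies $\hat\chi(0)/N\le\beta m_L^2\to0$.

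Since $\gamma_k$ is a mean of $d$ independent, bounded, centered variables,

$$\int\frac{\gamma_k^4}{1-\gamma_k}\le\Big(\int\gamma_k^{20}\Big)^{1/5}\Big(\int(1-\gamma_k)^{-5/4}\Big)^{4/5}\le\frac C{z^2}.$$

Thus $(\mathcal P^4\chi)(0)\le C/(z^2\Delta)$. Write $h=h^1_0$. Applying Eq. (13) twice on the bipartite lattice, with $\lambda^2\le36z\epsilon$, gives

$$(h;h)=z^2J^2(\mathcal P^2\chi)(0)\le z^2J^2\Big[\frac1{z\Delta}+\lambda^2(\mathcal P^4\chi)(0)\Big]\le\frac{zJ^2}\Delta(1+C\epsilon).$$

No two neighbors of $0$ are adjacent, so $\langle[h,[H,h]]\rangle=zJ^2\mathcal D$. Put $v=\langle hh\rangle^{1/2}/\Delta$. Then $zJc_M=\langle M^1_0h\rangle\le v\Delta$, and Eqs. (3) and (6) give

$$v^2\Delta^2\le\tfrac12zJ^2(1+C\epsilon)\sqrt{1+v}.$$

This first yields $v\le C\sqrt\epsilon$, and then $\langle hh\rangle\le\frac12zJ^2(1+C\sqrt\epsilon)$. The diagonal terms of $\langle hh\rangle$ already contribute $\frac12zJ^2(1+p)$. By cubic symmetry, for each neighbor $y$ of $0$,

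$$\sum_{y'\sim0,\ y'\ne y}\langle M^1_yM^1_{y'}\rangle\le C\sqrt\epsilon,\qquad zJc_M\le C\sqrt\epsilon\,\Delta,\qquad\langle R^\dagger R\rangle+\langle RR^\dagger\rangle\le C\epsilon\Delta^2. \tag{14}$$

To bound $p=\langle b^1b^{1\dagger}\rangle$, integrate the equation of motion for $\langle b^1(t)b^{1\dagger}\rangle$ over $[0,\beta/2]$:

$$p\le e^{-\beta\Delta/2}+\int_0^{\beta/2}e^{-\Delta t}\,|\langle R(t)b^{1\dagger}\rangle|\,dt .$$

Cauchy–Schwarz and convexity give $|\langle R(t)b^{1\dagger}\rangle|^2\le\langle R(2t)R^\dagger\rangle\,p\le C\epsilon\Delta^2p$. Since $\beta\Delta\ge1/\epsilon$, it follows that

$$p\le C\epsilon. \tag{15}$$

### B. From the Composite Operator to the Quadrupole

Each term of $\langle O_0O_x\rangle$ involves two time intervals, one from each factor (10). An interval is a single point for a $K$ term. Terms with intersecting intervals contribute $O(\tau/\Delta)$ to $G(x)$.

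In the remaining terms, order the times as $s\le t<s'\le t'$. If the earliest operator is $M^a(s)$, its part $b^{a\dagger}(s)$ contributes $O(\sqrt\epsilon)$, by Eqs. (4) and (15). Its other part is

$$b^a(s)=e^{-\Delta(t-s)}b^a(t)-\int_s^te^{-\Delta(r-s)}R(r)\,dr,$$

and the integral contributes $O(\sqrt\epsilon)$ by Eqs. (4) and (14). Since $\sum_a\sigma_aM^ab^a=Q^1$, the earlier pair can be replaced by $e^{-\Delta(t-s)}Q^1(t)$. The adjoint argument replaces the later pair by $e^{-\Delta(t'-s')}Q^1(s')$.

Integration over $s$ gives $Q^1(t)$ the total weight $K+j(1-e^{-2\Delta t})$, and similarly for $t'$. Therefore, uniformly in $x$,

$$G(x)=\int_0^\tau\!\!\int_0^\tau\langle Q^1_x(t)Q^1_0(s)\rangle\,dt\,ds+O(\sqrt\epsilon\,\tau^2+\tau/\Delta). \tag{16}$$

### C. Relaxation of a Plaquette

Let $u$ be the indicator of an elementary square. Put $A=\sum_xu_xQ^1_x$ and $g(t)=\langle A(t)A\rangle$. Since $\langle Q^1_xQ^1_y\rangle=\langle Q^2_xQ^2_y\rangle\ge0$,

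$$4(1-p+2c_Q)\le g(0)\le16 .$$

We need a precise bound on the slow decay of $g$. To remove its fast part, we dress $A$ in the manner of Schrieffer and Wolff [15]. With $|s_\pm\rangle=|11\rangle\pm|22\rangle$, let

$$D=-\frac J{2\Delta}\sum_{\langle xy\rangle}(u_x+u_y)\big(|00\rangle\langle s_-|+{\rm h.c.}\big)_{xy}.$$

Split $V=V_{\rm pair}+V_{\rm hop}$, whose bond terms are $-J(|00\rangle\langle s_+|+{\rm h.c.})$ and $-J\sum_a(b^a_xb^{a\dagger}_y+{\rm h.c.})$. Then $[H_0,A]=0$ and $[H_0,D]=[V_{\rm pair},A]$.

The terms of $-[V,D]$ in which both factors sit on the same bond are

$$-2j(u_x+u_y)\big(|s_+\rangle\langle s_-|-{\rm h.c.}\big)=\big[-2j(|11\rangle\langle22|+{\rm h.c.}),A\big].$$

Consequently,

$$[H,A-D]=[H_*,A]+E,\qquad H_*=-\sum_{\langle xy\rangle}\big[2j(|11\rangle\langle22|+{\rm h.c.})+KQ^2_xQ^2_y\big]. \tag{17}$$

The remainder $E$ has three parts. We estimate them in the real basis using $|\langle A(t)Y\rangle|\le4\langle|Y|\rangle$, where $|Y|$ is the entrywise absolute value.

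1. The part $[V_{\rm hop},A]$ contributes at most $CJ\sum_{y\sim0}\langle b^1_yb_0^{1\dagger}\rangle$. By Cauchy–Schwarz and Eqs. (14) and (15), this is at most $CJ[p(zp+Cz\sqrt\epsilon)]^{1/2}\le C\Theta\epsilon^{1/4}$.

2. The rest of $[V,D]$ consists of terms $(|c\rangle\langle a|-\delta_{ca}n_0)_x\,b^a_yM^c_{y'}$ and their adjoints, with coefficients $O(j)$. Here $y\neq y'$ are neighbors of $x$, and $xy$ is one of at most $4z$ bonds. By Eq. (2), each term is bounded by $\langle M^1_yM^1_{y'}\rangle$. By Eq. (14), the total is at most $Czj\sqrt\epsilon$.

3. The part $[H_K,D]$ consists of $O(z^2)$ terms $b^a_xb^a_yQ^c_xQ^c_{y'}$ and their adjoints, with coefficients $O(KJ/\Delta)$. By Eq. (2), each is bounded by $c_M$. By Eq. (14), the total is at most $CzK\sqrt\epsilon$.

In the same way, $|\langle A(t)D\rangle|\le CzJc_M/\Delta\le C\sqrt\epsilon$. Since $\partial_t\langle A(t)Y\rangle=-\langle A(t)[H,Y]\rangle$, Eq. (17) gives

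$$g(0)-g(t)=\int_0^t\langle A(s)[H_*,A]\rangle\,ds+O(\sqrt\epsilon+\epsilon^{1/4}\Theta t). \tag{18}$$

Put $t_0=\epsilon^{1/4}/\Theta$. Because $\|[H_*,A]\|\le C\Theta$, Eq. (18) first shows that $g(0)-g(s)\le C\epsilon^{1/4}$ for $s\le t_0$. Replacing $A(s)$ by $A$ in the integrand then costs at most

$$C\Theta\,[g(2s)-2g(s)+g(0)]^{1/2}\le C\Theta\epsilon^{1/8},$$

where we used $g(2s)\le g(0)$.

All these matrices are real, so $\langle A[H_*,A]\rangle=\frac12\langle[A,[H_*,A]]\rangle$. A transition on the bond $xy$ changes $A$ by at most $2(u_x+u_y)$. The bond term of $-H_*$ is dominated entrywise by $(2j+K)Q^2_xQ^2_y$. Since $\sum_{\langle xy\rangle}(u_x+u_y)^2=4z+8$,

$$\langle A[H_*,A]\rangle\le2(4z+8)(2j+K)c_Q\le16(1+2/z)\,\Theta c_Q .$$

Equation (18) now gives $g(t_0)\ge g(0)e^{-\nu t_0}$, where

$$\nu=\Theta\,[16(1+2/z)c_Q+C\epsilon^{1/8}]/g(0).$$

The function $g$ is log-convex and nonincreasing on $[0,\beta/2]$. Hence $g(t)\ge g(0)e^{-\nu(t+t_0)}$ on that whole interval.

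The inequality $e^{-x}\ge(2-x)/(2+x)$ for $x\ge0$ gives $\int_0^\tau\!\int_0^\tau e^{-\nu|t-s|}dt\,ds\ge2\tau/(\nu+2/\tau)$. With $\xi=C\epsilon^{1/8}+2/(\Theta\tau)$, we get

$$\int_0^\tau\!\!\int_0^\tau g(|t-s|)\,dt\,ds\ge\frac\tau\Theta\,\frac{2z}{z+2}\,\frac{(1-p+2c_Q)^2}{c_Q+\xi}\,e^{-\nu t_0}.$$

The unknown $c_Q$ drops out, because $(1-p+2c_Q)^2\ge8(1-p-2\xi)(c_Q+\xi)$. Thus

$$\int_0^\tau\!\!\int_0^\tau g(|t-s|)\,dt\,ds\ge\frac\tau\Theta\Big[\frac{16z}{z+2}-\frac{64}{\Theta\tau}-C\epsilon^{1/8}\Big]. \tag{19}$$

### D. Long-Range Order

We now bound the same integral from above. By Eq. (16), it equals $N^{-1}\sum_k|\hat u(k)|^2\hat G(k)$ up to the stated error. A second use of Eq. (16) bounds the $k=0$ term by $16\tau^2q_L^2$, up to the same error. For $k\ne0$ we use Eq. (11). The result is

$$\int_0^\tau\!\!\int_0^\tau g\le16\tau^2q_L^2+\frac{4\mathcal G\tau}\Theta(1+C\sqrt\epsilon)+C\Big(\sqrt\epsilon\,\tau^2+\frac\tau\Delta\Big)+o(1), \tag{20}$$

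where $\mathcal G=w(0)+2w(e_1)+w(e_1+e_2)$.

The equation $(1-\mathcal P)w=\delta_0$ and the positivity of $w$ give

$$w(e_1)=W-1,\qquad(z-2)\,w(e_1+e_2)\le z(W-1)-W.$$

For $d=3$ this yields $\mathcal G\le(17W-14)/4<2.945$, while $4z/(z+2)=3$. For $d\ge4$ it yields $\mathcal G\le4W-3<3.07$, while $4z/(z+2)\ge3.2$. In every case $4z/(z+2)-\mathcal G>0.05$.

Choose $\tau=1000/\Theta$, which is at most $\beta/2$. Comparing Eqs. (19) and (20),

$$16000\,q_L^2\ge0.2-0.064-C\epsilon^{1/8}-o(1).$$

For a sufficiently small absolute $\epsilon_0$, the right side exceeds $0.1$ at large $L$. This proves (d).

### E. High Temperatures

For $x\neq y$, the function $\langle b^1_x(t)M^1_y\rangle$ takes equal values at $0$ and $\beta$. Integrating its equation of motion with weight $e^{-\Delta t}$ gives

$$\langle M^1_xM^1_y\rangle\le2\|R\|/\Delta\le4z(J+K)/\Delta. \tag{21}$$

This also holds for bond-dependent couplings, with $J$ and $K$ replaced by their maxima.

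Take a self-avoiding path of $n$ sites and put $s=4z$. On the bonds touching the path, raise $(J,K)$ continuously to $(sJ,s^2K)$. Bound the derivative of $\ln Z$ using Eq. (21) if $J\le\Delta$, and using $J\le J^2/\Delta$ otherwise. This shows that $Z$ grows by a factor of at most $e^{C'_d\beta\Theta n}$.

Now expand $Z\langle Q^+_0Q_x^{+\dagger}\rangle$ or $Z\langle M^+_0M_x^{+\dagger}\rangle$ about $H_0$ in the charge basis. All terms are nonnegative. By charge conservation, each nonzero term has a path from $0$ to $x$ along bonds that carry events.

Every site other than $0$ and $x$ meets an even number of $J$ events. Each interior site of the path therefore meets at least two $J$ events or one $K$ event, and each end meets at least one event. An event meets at most two path sites, so raising the couplings multiplies the term by at least $s^{n-1}$. Both correlations are thus at most

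$$4\sum_{n>|x|}(z/s)^{n-1}e^{C'_d\beta\Theta n},$$

with $|x|$ the lattice distance. When $e^{C_d'\beta\Theta}\le2$, this is at most $16\cdot2^{-|x|}$, which proves (e).

### F. The Square-Lattice Ground State

This subsection uses one further input. Consider the translation-invariant states of minimal energy density of the spin-½ Heisenberg antiferromagnet on $\mathbb Z^2$, averaged over spin rotations, square symmetries and time reversal. Let $\gamma_*$ be the infimum, over these states, of the weight at $(\pi,\pi)$ of the measure with Fourier coefficients $\langle S^1_0S^1_x\rangle$. Corollary 1.3 of the preprint [10], based on the computer-assisted theorem of Ref. [16], states that $\gamma_*\ge0.00076$.

We show that *for $d=2$, $K=0$ and $T=0$, one has $\liminf q_L^2\ge4\gamma_*$ along any sequence with $L\to\infty$ and $J/\Delta\to0$.* With the cited bound, $q_L^2\ge0.003$ for all small $J/\Delta$ and all large $L$.

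We take $\beta\to\infty$ first and measure energies from the ground state. Let $\Omega$ be the normalized ground-space projector, regarded as a Hilbert–Schmidt vector. At $z=4$ we have $\|R\|\le C\sqrt\epsilon\,\Delta$ directly, so Eq. (15) holds. Define

$$\psi_x=2\Delta\int_0^\infty e^{-\Delta t}\sum_a\sigma_aM^a_xe^{-tH}M^a_x\Omega\,dt .$$

The steps of Sec. V B give $\|\psi_x-Q^1_x\Omega\|\le C\sqrt\epsilon$. Discarding only the intersecting intervals and the end effects gives, for every $\tau$,

$$G(x)=\int_0^\tau\!\!\int_0^\tau\langle\psi_x,e^{-|t-s|H}\psi_0\rangle\,dt\,ds+O(\tau/\Delta).$$

Let $\mu_\psi$ and $\mu_Q$ be the spectral measures of $\psi_0$ and $Q_0^1\Omega$ in momentum $k$ and energy $\omega$. For small $r$, test Eq. (11) with $\tau=1/(\Theta r)$ against a rescaled smooth nonnegative bump, equal to one on $r/2\le|k|\le r$ and supported in $r/4\le|k|\le2r$. Its Fourier coefficients have $\ell^1$ norm bounded uniformly in $r$. We obtain

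$$\mu_\psi\{r/2\le|k|\le r,\ \omega\le\Theta|k|\}\le Cr.$$

Summing over dyadic $r$, and then replacing $\psi_0$ by $Q^1_0\Omega$, gives $\mu_Q\{0<|k|<\delta,\ \omega\le\Theta|k|\}\le C(\delta+\epsilon)$.

At each $k$, the first energy moment of $\mu_Q$ is a double commutator. It is at most $CJc_M/N\le C\Theta/N$, by Eq. (21). Markov's inequality therefore bounds the part with $\omega>\Theta|k|$ by $C\delta$. Hence

$$q_L^2\ge\mu_Q\{|k|<\delta\}-C(\delta+\epsilon). \tag{22}$$

It remains to identify the limiting states; the effective model is the one found in Ref. [4]. With $S=\frac J{2\Delta}\sum_{\langle xy\rangle}(|00\rangle\langle s_+|-{\rm h.c.})$, Taylor's formula applied to Eq. (1) gives, in norm,

$$e^{-S}He^S=H_0+V_{\rm hop}+[\tfrac12V_{\rm pair}+V_{\rm hop},S]+O(Nj\sqrt\epsilon).$$

In a translation-invariant state with singlet density $p'$, its expectation per site is

$$(\Delta+O(J))\,p'-4j\,\big\langle|s_+\rangle\langle s_+|\big\rangle+O\big(j\sqrt{p'}+j\sqrt\epsilon\big),$$

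where the middle term is averaged over bonds. Comparison with trial states without singlets shows that $e^{-S}\Omega$ has $p'=O(\epsilon)$ and maximizes that average up to $O(\sqrt\epsilon)$. Its local expectations differ from those of $\Omega$ by $O(\sqrt\epsilon)$.

Put $Y=iQ^1Q^2$. On the doublets,

$$2|s_+\rangle\langle s_+|=1+Q^1_xQ^1_y+Q^2_xQ^2_y-Y_xY_y .$$

Reversing $Q^1,Q^2$ on one sublattice turns any limit state into a Heisenberg state of minimal energy density. It is translation invariant by the $O(2)$ symmetry. Positivity gives $|\langle Y_0Y_x\rangle|\le\langle Q^2_0Q^2_x\rangle$, so averaging over spin rotations cannot increase the weight carried by $Q^1$.

The limit of $\mu_Q$ therefore has weight at least $4\gamma_*$ at $k=0$. Passing to the limit in Eq. (22) and letting $\delta\to0$ proves the claim.

## VI. SUMMARY AND CONCLUSIONS

For the case $J_q=0$ of Ref. [1], the low-temperature results in $d\ge3$ are as follows.

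| Coupling | Mean-field theory | Proved here |
|---|---|---|
| $0<\lvert J_m\rvert<1/3$ and $J_m^2\le4z\epsilon_0$ | no order | quadrupolar order, no in-plane magnetic order |
| $\lvert J_m\rvert\ge3$ | both orders | both orders |
| any $J_m\ne0$, with $z\ge9/(4\epsilon_0)$ | order only for $\lvert J_m\rvert>1/2$ | quadrupolar order |

The van Vleck threshold for magnetism survives fluctuations, but the disordered region below it does not. At weak coupling the quadrupolar ordering temperature lies between constant multiples of $\Delta(3J_q+J_m^2/4z)$. The second term is of order $1/z$, which is why mean-field theory misses it. A purely quadrupolar phase is therefore not, by itself, evidence of a bare quadrupolar interaction.

Several questions remain open. We have not evaluated $\epsilon_0$, and in three dimensions an intermediate range of $J$ is not covered. We do not determine the order of the transitions or exclude coexisting order of the $c$-axis moment. The reflections we use are not available on the frustrated lattice of UPt$_3$, and conduction electrons are not included.
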